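\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,graphicx}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\RBL}{{}_\lambda\mathfrak{RBL}}
\newcommand{\antish}{{\rotatebox[origin=c]{180}{\scriptsize\rm !}}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ot}{\otimes}

\begin{document}

\title[The minimal model of Rota-Baxter Lie algebras]
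{A short proof of the minimal model theorem for Rota-Baxter Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chen, Wang and Zhou constructed a homotopy cooperad whose cobar construction
is the minimal model of the operad of Rota-Baxter Lie algebras of arbitrary
weight. We give a short proof of their theorem. The equation $\partial^2=0$
is deduced from the Bianchi identity. To compute the homology, we pass to an
associated graded complex that splits into tensor products of pieces covered
by classical Koszul duality. No monomial order, Gr\"obner basis or Morse
matching is needed.
\end{abstract}

\subjclass[2020]{18M70, 17B38, 16S37}
\keywords{homotopy cooperad, Koszul duality, $L_\infty$-algebra, minimal
model, operad, Rota-Baxter Lie algebra}

\maketitle

\tableofcontents

\section*{Introduction}

The minimal model of an operad answers two questions about the corresponding
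algebras. It says what such an algebra is up to homotopy, and it produces the
$L_\infty$-algebra that controls its deformations \cite{MV}. For a Koszul
operad there is a formula for the minimal model \cite{GK,LV}. For other
operads, the main general tool is that of Dotsenko and Khoroshkin \cite{DK}:
one finds a Gr\"obner basis, resolves the monomial operad given by its leading
terms, and deforms the resolution.

Rota-Baxter operators, which go back to Baxter \cite{Bax} and appear on Lie
algebras in connection with the Yang--Baxter equation \cite{STS}, satisfy a
relation that is not quadratic. Dotsenko and Khoroshkin \cite{DK} computed the
Quillen homology of the commutative and associative Rota-Baxter operads. Wang
and Zhou \cite{WZ} found the minimal model in the associative case, and they
also record a second proof, suggested by Dotsenko, that rests on \cite{DK}.
Lazarev, Sheng and Tang \cite{LST} introduced homotopy Rota-Baxter Lie algebras
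of weight zero. Recently Chen, Wang and Zhou \cite{CWZ} determined the minimal
model of the operad $\RBL$ of Rota-Baxter Lie algebras of any weight
$\lambda$, and built a deformation theory on it. The purpose of this paper is
to give a simpler proof of their main theorem
\cite[Proposition~2.2 and Theorem~2.6]{CWZ}.

\begin{thmA}[Proposition~\ref{prop:cooperad} and Theorem~\ref{thm:main}]
For every $\lambda$, the $\bbS$-module $\mathscr{S}(\RBL^{\antish})$ of
Subsection~\ref{sub:cooperad} is a coaugmented symmetric homotopy cooperad.
The cobar construction $\RBL_\infty=\Omega(\RBL^{\antish})$ of its operadic
desuspension has the differential \eqref{eq:dl}, \eqref{eq:dT}, and it is the
minimal model of $\RBL$.
\end{thmA}

In \cite{CWZ}, the first assertion is proved by expanding $\partial^2$ into
trees and cancelling them in pairs. The second is proved with an order on
shuffle tree monomials, a Morse matching and a Gr\"obner basis of $\RBL$. Here
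the first assertion comes from applying the Bianchi identity to two
Maurer--Cartan elements. For the second, a single integer attached to each
tree degenerates the Rota-Baxter relation to $[Ta,Tb]=0$. The degenerate
differential commutes with cutting a tree just above the vertices that carry
the operator, and the resulting pieces resolve the free product of a free Lie
algebra and an abelian one. The only results we quote are the Koszulness of
the Lie operad, the Koszulness of polynomial algebras, and the
Poincar\'e--Birkhoff--Witt theorem. The degeneration to $[Ta,Tb]=0$ was studied
for ordinary Lie algebras by Gubarev and Kolesnikov \cite{GuK}.

Section~\ref{sec:prelim} fixes notation and states the three quoted results.
Section~\ref{sec:main} contains the proof of Theorem~A and ends with a
comparison with earlier work.

\medskip
\noindent\textbf{Conventions.} The ground field $\bfk$ has characteristic
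zero, and $\lambda\in\bfk$ is arbitrary. Differentials have degree $-1$, and
signs follow the Koszul rule. Operads are symmetric and vanish in arity zero.

\section{Preliminaries}\label{sec:prelim}

This section collects standard material on complexes and operads. Our general
reference is \cite{LV}.

\subsection{Notations}

A \textbf{tree} is a rooted, non-planar tree with labelled leaves, in which
every vertex has at least one input. The root is drawn at the bottom. Elements
of a free operad are linear combinations of decorated trees, the unit being
the tree without vertices, and a derivation acts by replacing one vertex at a
time. For an $\bbS$-module $\cP$ and a graded space $W$, we put
$\cP(W)=\bigoplus_n\cP(n)\ot_{\bbS_n}W^{\ot n}$. In characteristic zero, this
construction is exact in $\cP$.

A complex is \textbf{discrete} if its homology is concentrated in degree $0$.
Direct sums, direct summands and tensor products of discrete complexes are
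discrete. We use filtrations only in the following form.

\begin{lem}\label{lem:filtration}
Let $(C,d)$ be a complex with an additional grading
$C=\bigoplus_{e\geqslant0}C^{e}$. Suppose that $d=d'+d''$, where $d'$ preserves
$e$ and $d''$ strictly lowers it. Then $d'^2=0$, and $\rmH_i(C,d')=0$ implies
$\rmH_i(C,d)=0$.
\end{lem}

\begin{proof}
The part of $d^2$ that preserves $e$ is $d'^2$. Let $c$ be a $d$-cycle of
degree $i$ with top component $c^e\in C^e$. Then $d'c^e=0$, so $c^e=d'b$ for
some $b\in C^e$. The cycle $c-db$ lies in $\bigoplus_{e'<e}C^{e'}$, and we
conclude by induction on $e$.
\end{proof}

\subsection{Homotopy cooperads and minimal models}

Let $\cC=\bfk\,\Id\oplus\overline{\cC}$ be a graded $\bbS$-module. A
\textbf{coaugmented homotopy cooperad} structure on $\cC$ amounts to a
derivation $\partial$ of degree $-1$ of the free operad on
$s^{-1}\overline{\cC}$, compatible with the augmentation and satisfying
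$\partial^2=0$; see \cite{MV} or \cite[Section~1.4]{CWZ}. The resulting dg
operad is the \textbf{cobar construction} $\Omega\cC$. The reduced
decomposition maps $\overline\Delta_t$, indexed by trees $t$, are read off from
$\partial(s^{-1}c)=-\sum_t(s^{-1}\ot\cdots\ot s^{-1})\overline\Delta_t(c)$.

The \textbf{operadic desuspension} $\widetilde{\cP}$ of a dg operad $\cP$
consists of the elements $\widetilde f=s^{-1}f s^{\ot m}$, of degree $|f|+m-1$,
for $f\in\cP(m)$. Its structure is given by
\begin{equation}\label{eq:desusp}
\widetilde{f\circ_i g}=(-1)^{|\widetilde g|(m-i)+|g|(i-1)}\,
\widetilde f\circ_i\widetilde g,\qquad
\widetilde{f\cdot\sigma}=\sgn(\sigma)\,\widetilde f\cdot\sigma,\qquad
\partial\widetilde f=\widetilde{\partial f}.
\end{equation}
Desuspension takes free operads to free operads. The operadic desuspension of
a homotopy cooperad $\cC$ is the homotopy cooperad with cobar construction
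$\widetilde{\Omega\cC}$.

A \textbf{minimal model} of an operad $\cP$ is a surjective quasi-isomorphism
onto $\cP$ from a dg operad that is free, as a graded operad, on an
$\bbS$-module $E=\bigoplus_{i\geqslant1}E_{(i)}$, subject to two conditions:
$\partial E$ is spanned by combinations of trees with at least two vertices,
and $\partial E_{(i)}$ involves only generators from the $E_{(j)}$ with $j<i$.
A minimal model is unique up to isomorphism \cite{DCV}.

\subsection{Three classical theorems}

Let $L_\infty$ be the dg operad of $L_\infty$-algebras. It is freely generated
by antisymmetric operations $\ell_n$ ($n\geqslant2$) of degree $n-2$, and its
differential is recalled in \eqref{eq:dl} below.

\begin{thm}[Koszulness of the Lie operad, {\cite[Section~4.2]{GK}}]
\label{thm:Lie}
The surjection $L_\infty\to\Lie$ that sends $\ell_2$ to the bracket and the
other generators to zero is a quasi-isomorphism.
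\end{thm}

Let $M$ be a finite-dimensional vector space. We write $\Omega_M$ for the cobar
construction of the exterior coalgebra of $M$. This is the unital tensor
algebra on $\bigoplus_{n\geqslant1}\wedge^nM$, where the generator
$\tau(m_1,\dots,m_n)=m_1\wedge\dots\wedge m_n$ has degree $n-1$, with
differential
\begin{equation}\label{eq:cobar}
d\,\tau(m_1,\dots,m_n)=
\sum_{\substack{I\sqcup J=\{1,\dots,n\}\\ I,J\neq\emptyset}}
(-1)^{|I|}\,\sgn(I,J)\,\tau(m_I)\,\tau(m_J).
\end{equation}
Here $m_I$ lists the $m_i$, $i\in I$, by increasing index, and $\sgn(I,J)$ is
the sign of the shuffle that lists $I$ before $J$.

\begin{thm}[Koszulness of polynomial algebras, \cite{Pri},
{\cite[Chapter~3]{LV}}]\label{thm:Sym}
The complex $\Omega_M$ is discrete, and $\rmH_0(\Omega_M)$ is the symmetric
algebra of $M$.
\end{thm}

\begin{thm}[Poincar\'e--Birkhoff--Witt, {\cite[Appendix~B]{Qui}}]
\label{thm:PBW}
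For a dg Lie algebra $L$, symmetrization is an isomorphism of complexes from
the graded symmetric algebra of $L$ to the enveloping algebra $U(L)$. In
particular, the complex $L$ is a direct summand of $U(L)$.
\end{thm}

\section{The minimal model of the Rota-Baxter Lie operad}\label{sec:main}

We first construct the homotopy cooperad and then compute the homology of its
cobar construction.

\begin{defn}
A \textbf{Rota-Baxter Lie algebra of weight $\lambda$} is a Lie algebra with a
linear endomorphism $T$ such that
\begin{equation}\label{eq:RB}
[Ta,Tb]=T\big([Ta,b]+[a,Tb]+\lambda[a,b]\big).
\end{equation}
The operad $\RBL$ is generated by an antisymmetric bracket and a unary
operation $T$, subject to the Jacobi identity and \eqref{eq:RB}.
\end{defn}

\subsection{The Koszul dual homotopy cooperad}\label{sub:cooperad}

Following \cite{CWZ}, let $\mathscr{S}(\RBL^{\antish})(n)=\bfk u_n\oplus\bfk v_n$
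for $n\geqslant1$, with $|u_n|=0$, $|v_n|=1$, trivial $\bbS_n$-action and
$u_1=\Id$. Let $\cQ$ be the free graded operad on the symmetric generators
\[
x_n=s^{-1}u_n\quad(n\geqslant2,\ |x_n|=-1),\qquad
y_n=s^{-1}v_n\quad(n\geqslant1,\ |y_n|=0).
\]
We call a vertex \textbf{black} if it carries some $x_n$ and \textbf{white} if
it carries some $y_n$. Three types of trees occur in the differential.
\begin{itemize}
\item[(I)] A black root with a second black vertex on one of its inputs. These
two odd vertices are ordered with the root first.
\item[(II)] A black root, of arity $k\geqslant2$, with a white vertex on each of
its inputs.
\item[(III)] A white root with a black vertex, of arity $p\geqslant2$, on one of
its inputs, and with white vertices on $q-1$ of the inputs of that black
vertex, where $1\leqslant q\leqslant p$.
\end{itemize}
In each case there are no further vertices. Define a derivation $\partial$ of
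$\cQ$ by
\begin{equation}\label{eq:dxy}
\partial x_n=-\sum_{t\text{ of type (I)}}t,\qquad
\partial y_n=-\sum_{t\text{ of type (II)}}t
+\sum_{t\text{ of type (III)}}\lambda^{p-q}\,t,
\end{equation}
where $t$ runs over trees with leaves $1,\dots,n$. These are the formulas of
\cite[Section~2.1]{CWZ}. In terms of decomposition maps, $\overline\Delta_t$
decorates black vertices by $u$'s and white vertices by $v$'s, with the
respective coefficients $1$, $(-1)^{k(k-1)/2}$ and
$(-1)^{q(q-1)/2}\lambda^{p-q}$.

\begin{prop}\label{prop:cooperad}
We have $\partial^2=0$. Hence $\mathscr{S}(\RBL^{\antish})$ is a coaugmented
symmetric homotopy cooperad.
\end{prop}

\begin{proof}
Since $\partial^2$ is a derivation, it suffices to evaluate it on generators.
The coefficients of the result are polynomials in $\lambda$ and $\bfk$ is
infinite, so we may assume that $\lambda\neq0$.

Let $F=\prod_n\cQ(n)_{\bbS_n}$ be the free $\cQ$-algebra on one generator $\xi$
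of degree $0$, completed with respect to arity. For a family $f=(f_n)$ of
invariant elements $f_n\in\cQ(n)^{\bbS_n}$ of the same degree, and for
$a,b\in F$ with $|a|=0$, put
\[
f(a)=\sum_n\frac{f_n(a,\dots,a)}{n!},\qquad
f'(a)\,b=\sum_n\frac{f_n(b,a,\dots,a)}{(n-1)!}.
\]
Invariants inject into coinvariants, so $f(\xi)=0$ implies $f=0$. Write
$x=(x_n)$, $y=(y_n)$, with $x_1=0$, and set
\[
\eta=y(\xi),\qquad
\zeta=\frac{x(\eta+\lambda\xi)-x(\eta)}{\lambda}
=\sum_{j\geqslant0,\ m\geqslant1}\frac{\lambda^{m-1}}{j!\,m!}\,
x_{j+m}(\underbrace{\eta,\dots,\eta}_{j},\underbrace{\xi,\dots,\xi}_{m}).
\]
Counting the labellings of the leaves by multinomial coefficients turns
\eqref{eq:dxy} into
\begin{equation}\label{eq:series}
(\partial x)(a)=-x'(a)\,x(a),\qquad
(\partial y)(\xi)=-x(\eta)+y'(\xi)\,\zeta .
\end{equation}
In the last term, $j=q-1$ and $m=p-q+1$ count the white vertices and the leaves
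attached to the inputs of the black vertex.

As $F$ is free, any element of degree $-1$ is the value $D\xi$ of a unique
continuous derivation $D$ of $F$ lying over $\partial$. The Leibniz rules for
$D$ and $D^2$ give
\begin{equation}\label{eq:Leibniz}
D\big(f(a)\big)=(\partial f)(a)+(-1)^{|f|}f'(a)\,Da,\qquad
D^2\big(f(a)\big)=(\partial^2f)(a)+f'(a)\,D^2a .
\end{equation}
In particular $D(x(a))=-x'(a)\big(x(a)+Da\big)$, which is the Bianchi identity.
Therefore
\begin{equation}\label{eq:Bianchi}
Da=-x(a)\quad\Longrightarrow\quad D^2a=0 .
\end{equation}

First choose $D\xi=-x(\xi)$. Then $D^2\xi=0$ by \eqref{eq:Bianchi}, so
\eqref{eq:Leibniz} gives $(\partial^2x)(\xi)=D^2(x(\xi))=-D^3\xi=0$.

Next choose $D\xi=-\zeta$. By \eqref{eq:series} and \eqref{eq:Leibniz},
\[
D\eta=-x(\eta),\qquad
D(\eta+\lambda\xi)=-x(\eta)-\lambda\zeta=-x(\eta+\lambda\xi).
\]
By \eqref{eq:Bianchi}, $D^2$ kills both $\eta$ and $\eta+\lambda\xi$, and hence
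also $\xi$. Thus $(\partial^2y)(\xi)=D^2\eta-y'(\xi)\,D^2\xi=0$.
\end{proof}

\subsection{The minimal model}

\begin{defn}
Let $\RBL^{\antish}$ be the operadic desuspension of
$\mathscr{S}(\RBL^{\antish})$. The \textbf{operad of homotopy Rota-Baxter Lie
algebras of weight $\lambda$} is
$\RBL_\infty=\Omega(\RBL^{\antish})=\widetilde{\cQ}$.
\end{defn}

Its generators $\ell_n=\widetilde{x_n}$ (black) and $T_n=\widetilde{y_n}$ (white)
are antisymmetric, of degrees $n-2$ and $n-1$. To make the differential
explicit, draw each tree in \eqref{eq:dxy} in the plane, ordering the inputs of
every vertex by their smallest leaves, and let $\sigma$ be the permutation
that records the leaf labels. Then
\begin{align}
\partial\ell_n&=\sum_{\mathrm{(I)}}(-1)^{i+j(n-i)}\sgn(\sigma)\,
(\ell_{n-j+1}\circ_i\ell_j)\cdot\sigma,\label{eq:dl}\\
\partial T_n&=\sum_{\mathrm{(II)}}(-1)^{\alpha}\sgn(\sigma)\,
\ell_k\langle T_{r_1},\dots,T_{r_k}\rangle\cdot\sigma\label{eq:dT}\\
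&\qquad+\sum_{\mathrm{(III)}}(-1)^{\beta}\sgn(\sigma)\,\lambda^{p-q}\,
\big(T_{r_1}\circ_i\ell_p\langle T_{r_2},\dots,T_{r_q}\rangle\big)\cdot\sigma .
\notag
\end{align}
Angle brackets denote grafting from left to right, on all inputs of $\ell_k$
and on the inputs $k_1<\dots<k_{q-1}$ of $\ell_p$, and
\begin{align*}
\alpha&=1+\sum_{j=1}^k(r_j-1)(k-j),\\
\beta&=1+i+\Big(p+\sum_{j=2}^q(r_j-1)\Big)(r_1-i)
+\sum_{j=2}^q(r_j-1)(p-k_{j-1}).
\end{align*}
These signs follow from \eqref{eq:desusp}. Grafting $y_r$ on an input with $e$
inputs to its right contributes $(-1)^{(r-1)e}$. Grafting an odd element $g$ on
the $i$-th of $m$ inputs contributes $(-1)^{|\widetilde g|(m-i)+i-1}$. In type
(I) we have $|\widetilde g|=j-2$ and $j(m-i)\equiv j(n-i)\pmod 2$, and in type
(III) we have $|\widetilde g|=p-2+\sum_{j\geqslant2}(r_j-1)$. The formulas agree
with those of \cite[Section~2.2]{CWZ}.

\begin{thm}\label{thm:main}
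Sending $\ell_2$ to the bracket, $T_1$ to $T$ and all other generators to zero
makes $\RBL_\infty$ the minimal model of $\RBL$.
\end{thm}

The point is to show that $\RBL_\infty$ is discrete, which we do in three
lemmas. Write $\cO$ for its underlying graded operad. Let $\partial_0$ be the
derivation of $\cO$ obtained from $\partial$ by omitting the terms of type
(III). For a tree $t$, let $w(t)$ be the sum of the arities of its white
vertices.

\begin{lem}\label{lem:degenerate}
The derivation $\partial_0$ preserves $w$ and squares to zero. If
$(\cO,\partial_0)$ is discrete, then so is $(\cO,\partial)$.
\end{lem}

\begin{proof}
Consider trees with $N$ leaves. Let $h(t)$ be the number of pairs consisting of
a leaf of $t$ and a white vertex on the path from that leaf to the root. There
are at most $w(t)$ white vertices, so $Nw(t)-h(t)\geqslant0$.

Replacing a vertex by a tree of type (I) or (II) changes neither $w$ nor $h$.
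Now replace a white vertex by a tree of type (III). Then $w$ drops by $p-q$.
Every path through the old vertex meets one or two of the new white vertices,
and some path meets two of them if $q\geqslant2$. So $h$ does not decrease, and
it increases if $q\geqslant2$. Since $p\geqslant2$, we have $q<p$ or
$q\geqslant2$, and in either case $Nw-h$ strictly decreases. Apply
Lemma~\ref{lem:filtration} to $\cO(N)$, graded by $e=Nw-h$.
\end{proof}

Call a tree \textbf{thin} if all inputs of its white vertices are leaves. For
disjoint finite sets $A$ and $B$, let $\cK(A,B)$ be the span of the thin trees
with leaf set $A\sqcup B$ in which $B$ is exactly the set of inputs of white
vertices. It is a subcomplex of $(\cO(A\sqcup B),\partial_0)$, on which $w=|B|$.

\begin{lem}\label{lem:thin}
The complex $\cK(A,B)$ is discrete.
\end{lem}

\begin{proof}
Let $V$ and $M$ be the vector spaces with bases $A$ and $B$, placed in degree
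$0$. Let $K\subset\cO(V\oplus M)$ be spanned by the thin trees with elements of
$M$ on the inputs of white vertices and elements of $V$ on the other leaves.
The complex $(K,\partial_0)$ is graded by the number of occurrences of each
basis vector, and $\cK(A,B)$ is the summand in which each occurs once. So it is
enough to show that $K$ is discrete. As a graded space,
\[
K=L_\infty(W),\qquad\text{where}\quad
W=V\oplus\bigoplus_{n\geqslant1}T_n(\wedge^nM).
\]

We first replace $L_\infty$ by $\Lie$. Write $\partial_0=d'+d''$, where $d'$
acts on black vertices and $d''$ on white ones. Thus $d'$ is induced by the
differential of $L_\infty$, while $d''$ replaces one factor from $W$ by terms
$\ell_k(z_1,\dots,z_k)$ with $z_i\in W$ and $k\geqslant2$. The kernel $\cN$ of
$L_\infty\to\Lie$ is a dg operadic ideal, so $\cN(W)$ is stable under $d'$ and
$d''$. By Theorem~\ref{thm:Lie}, the homology of $(\cN(W),d')$ is zero. The
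number of leaves minus the number of factors from $W$ is nonnegative,
preserved by $d'$ and lowered by $d''$. By Lemma~\ref{lem:filtration}, the
homology of $(\cN(W),\partial_0)$ is zero as well. Hence $K$ is
quasi-isomorphic to $L=K/\cN(W)$, which is the free graded Lie algebra on $W$.

The induced differential $d$ of $L$ is a derivation of the bracket and vanishes
on $V$. Write $\tau(m_1,\dots,m_n)=T_n(m_1,\dots,m_n)$. Only the terms of type
(II) with $k=2$ survive in $L$, and for these $\alpha=r_1$. So
\[
d\,\tau(m_1,\dots,m_n)=
\sum_{\substack{I\sqcup J=\{1,\dots,n\}\\ 1\in I,\ J\neq\emptyset}}
(-1)^{|I|}\,\sgn(I,J)\,[\tau(m_I),\tau(m_J)].
\]
The enveloping algebra $U(L)$ is the tensor algebra on $W$. Expanding the
graded commutators there, with $|\tau(m_I)|=|I|-1$ and
$\sgn(J,I)=(-1)^{|I||J|}\sgn(I,J)$, gives exactly \eqref{eq:cobar}. Splitting
words at the letters from $V$, we obtain an isomorphism of complexes
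\[
U(L)\cong\bigoplus_{r\geqslant0}\Omega_M\ot(V\ot\Omega_M)^{\ot r}.
\]
This complex is discrete by Theorem~\ref{thm:Sym}. By Theorem~\ref{thm:PBW} so
is $L$, and therefore so is $K$.
\end{proof}

\begin{lem}\label{lem:cut}
The dg operad $(\cO,\partial_0)$ is discrete.
\end{lem}

\begin{proof}
For a finite set $S$, let $\cO_w(S)$ be the subcomplex spanned by the trees $t$
with leaf set $S$ and $w(t)=w$. We argue by induction on $w$.

Given such a tree, cut all inputs of those white vertices that have no other
white vertex below them. The part containing the root is thin. Above each cut
lies an arbitrary tree, possibly without vertices. The leaf sets of these upper
trees form a partition $B$ of $S\setminus A$, where $A$ is the set of leaves
with no white vertex below them. Grafting reverses the cutting, so it is an
isomorphism
\[
\bigoplus_{A,\,B,\,(w_b)}\ \cK(A,B)\ot\bigotimes_{b\in B}\cO_{w_b}(b)
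\ \xrightarrow{\ \cong\ }\ \cO_w(S).
\]
The sum runs over subsets $A\subset S$, partitions $B$ of $S\setminus A$ into
nonempty blocks, and integers $w_b\geqslant0$ with $|B|+\sum_b w_b=w$. This is
an isomorphism of complexes because $\partial_0$ is a derivation.

Every $w_b$ that occurs is smaller than $w$, and none occurs if $w=0$. So all
tensor factors are discrete, by Lemma~\ref{lem:thin} and the induction
hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The generators have nonnegative degrees. Those of degree $0$ are $\ell_2$ and
$T_1$, and those of degree $1$ are $\ell_3$ and $T_2$. Hence
$\rmH_0(\RBL_\infty)$ is the free operad on $\ell_2=[-,-]$ and $T_1=T$ modulo the
ideal generated by
\begin{align*}
(\partial\ell_3)(a,b,c)&=-[[a,b],c]+[[a,c],b]+[a,[b,c]],\\
(\partial T_2)(a,b)&=-[Ta,Tb]+T\big([Ta,b]+[a,Tb]+\lambda[a,b]\big).
\end{align*}
This quotient is $\RBL$, and the map of the theorem is the projection onto it.
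It is a surjective quasi-isomorphism, since $\RBL_\infty$ is discrete by
Lemmas~\ref{lem:degenerate} and~\ref{lem:cut}.

Every tree in \eqref{eq:dl} and \eqref{eq:dT} has at least two vertices.
Finally, let $E_{(i)}$ be the span of the generators of degree $i-1$. Then
$\partial E_{(i)}$ has degree $i-2$, so it involves only generators from the
$E_{(j)}$ with $j<i$. Thus the model is minimal.
\end{proof}

\subsection{Comparison with earlier work}
We close by indicating the origin of the ingredients.

\textbf{(i) The model.} The homotopy cooperad, the differential and Theorem~A
itself are due to Chen, Wang and Zhou \cite{CWZ}, following the associative case
\cite{WZ}. No result of these two papers is used above. Theorem~\ref{thm:Lie},
which we quote, is the classical statement about trees without white vertices.

\textbf{(ii) The equation $\partial^2=0$.} Describing $L_\infty$-structures by
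formal vector fields and using the Bianchi identity are standard techniques;
see \cite{Kon,Get}. The Maurer--Cartan elements $\eta$ and $\eta+\lambda\xi$
reflect the classical fact that both $T$ and $T+\lambda\,\Id$ are homomorphisms
from the descendent bracket $[Ta,b]+[a,Tb]+\lambda[a,b]$ to the original one
\cite{STS}. For descendent $L_\infty$-structures in weight zero, see \cite{LST}.

\textbf{(iii) The degeneration.} Passing to a simpler differential is also the
strategy of \cite{DK,WZ}. There, as in \cite{CWZ}, one orders tree monomials so
that the leading term of the Rota-Baxter relation is a monomial with nested
operators, such as $T[a,Tb]$. We keep $[Ta,Tb]$ instead and leave the Jacobi
identity intact, so the symmetric group actions are preserved. The operad
$\rmH_0(\cO,\partial_0)$ governs Lie algebras with an operator whose image is
abelian. Gubarev and Kolesnikov \cite{GuK} constructed the enveloping algebras
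of this class as iterated free products with abelian algebras. Using
Gr\"obner--Shirshov bases, they identified them, as Lie algebras, with the
associated graded algebras of Rota-Baxter envelopes. Lemmas~\ref{lem:thin}
and~\ref{lem:cut} are a differential graded counterpart of their construction,
and do not rely on their theorem.

\end{document}
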